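\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Optimal Counterfactual Communication With the Weak Trace Removed to Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum interference lets Bob send a bit to Alice by blocking or opening a channel in which her detected particle leaves no first-order trace. The best existing protocol that achieves this for both bit values uses nested interferometers, and needs about $30/\delta^3$ uses of the channel to reach a failure probability $\delta$. We give a four-mode protocol that needs only $(4+o(1))/\delta^2$ uses and never delivers a wrong bit. We prove that the exponent and the constant are both optimal. We then solve the same problem at every order in the coupling to the environment: the least number of channel uses that removes all traces below order $k$ is $(4(k-1)^2+o(1))/\delta^2$. We also find the optimal constant for a channel that carries a single mode. The protocols use one particle and linear optics, whilst the general lower bound allows ancillas and adaptive measurements.
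\end{abstract}

\maketitle

\section{Introduction}

In classical physics, one learns about a distant object from something that has been there. Elitzur and Vaidman showed that quantum mechanics is less restrictive: an interferometer can reveal an absorber with a particle that is not absorbed \cite{EV}. Kwiat et al.\ used the quantum Zeno effect to bring the success probability of such an interaction-free measurement close to one \cite{Kwiat}.

To communicate in this way, Alice must also recognise that the absorber is absent. Salih et al.\ \cite{Salih13}, building on Hosten et al.\ \cite{Hosten}, proposed nested Zeno interferometers for this purpose. Vaidman showed that the detected particle then leaves a weak trace in the open channel \cite{Vaidman15}. Arvidsson-Shukur and Barnes \cite{ASB} avoided the nesting by letting the particle end up with Bob when he sends a $0$, so that Alice reads this value from the silence of her detector. Their protocol has been realised on a photonic chip \cite{Calafell}. It restricts what travels from Bob to Alice, but every $0$ deposits a particle in Bob's laboratory.

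Aharonov and Vaidman later removed the first-order trace for both bit values by doubling each inner chain of the nested device \cite{AV}. A second-order trace remains. Their modification has been analysed in detail \cite{Wander} and demonstrated without \cite{Pan} and with \cite{Xing} the Zeno effect. A different scheme, which admits bit errors and does not aim at efficiency, was given in Ref.~\cite{Salih22}. To our knowledge, the Aharonov--Vaidman protocol is the best available when both bit values must be trace-free and the failure probability $\delta$ must be small. Its cost grows as $\delta^{-3}$. Earlier resource studies have tuned the cycle numbers of the nested device \cite{Zaman}, or bounded the absorption \cite{MMP} and the total intensity in the channel \cite{Griffiths}. How many uses of the channel does trace-free communication actually require?

In this paper we answer that question asymptotically, including the constant, for every order of the trace. The cost grows as $\delta^{-2}$. We first describe a simple protocol without a first-order trace, then extend it to arbitrary order, and finally prove matching lower bounds.

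\section{Background}

A protocol consists of $n$ rounds. In each round, part of Alice's wavefunction is routed into the channel, by which we mean the path to Bob together with his laboratory. Bob reflects it in every round to send a $0$, and absorbs it in every round to send a $1$. Between rounds, Alice acts as she likes. We include her ancillas in the Hilbert space and defer her measurements to the end.

We work in the interaction picture of her unitaries. A protocol is then specified by an initial unit vector $\psi$, by projectors $\Pi_1,\dots,\Pi_n$ onto ``the channel is occupied in round $j$'', and by mutually orthogonal projectors $Q_0,Q_1$ for her detectors $D_0,D_1$. We write $Q=Q_0+Q_1$. For a $0$, the state remains $\psi$. For a $1$, the unabsorbed component evolves as
\begin{equation}
\chi_0=\psi,\qquad \chi_j=(1-\Pi_j)\chi_{j-1}.
\end{equation}
The protocol has \emph{failure probability at most $\delta$} if
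\begin{equation}
\|Q_0\psi\|^2\ge1-\delta,\qquad \|Q_1\chi_n\|^2\ge1-\delta.
\label{eq:fail}
\end{equation}
It is \emph{unambiguous} if $Q_1\psi=Q_0\chi_n=0$, so that the wrong detector never clicks.

A protocol is \emph{single-mode} if $\Pi_j=\proj{b_j}$ for unit vectors $b_j$. Any such sequence can be implemented with one particle and one path to Bob: Alice rotates the mode $b_j$ into the path with beam-splitters, and undoes the rotation afterwards. Projectors of higher rank can be implemented with parallel paths.

We will repeatedly use the following fact. If $\chi'\neq\chi$ and
\begin{equation}
\ip{\chi'}{\chi-\chi'}=0,
\label{eq:step}
\end{equation}
then a blocked round with $b\propto\chi-\chi'$ maps $\chi$ to $\chi'$. The probability absorbed is $\|\chi-\chi'\|^2$.

To describe the trace, let an environment in the state $\omega$ undergo a unitary $1+E_j$, with $\|E_j\|\le\epsilon$, whenever the open channel is occupied in round $j$. The joint evolution is
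\begin{equation}
U=(1+\Pi_n\otimes E_n)\cdots(1+\Pi_1\otimes E_1).
\label{eq:U}
\end{equation}
We say that a protocol has \emph{order $k$} if
\begin{equation}
Q\,\Pi_{j_m}\cdots\Pi_{j_1}\psi=0
\label{eq:order}
\end{equation}
for all $1\le m<k$ and all $j_1<\dots<j_m$. This is the sequential-weak-value criterion of Mitchison, Jozsa and Popescu \cite{MJP}, truncated to sequences shorter than $k$. Order $2$ is the criterion of Ref.~\cite{AV}.

Expand Eq.~\eqref{eq:U}, and group the terms with at least $k$ couplings according to their $k$ earliest ones. In each group, the later factors sum to a unitary. Order $k$ therefore implies
\begin{equation}
\|Q(U-1)(\psi\otimes\omega)\|\le\binom nk\epsilon^k .
\label{eq:trace}
\end{equation}
Conversely, let each round have its own probe qubit, flipped with amplitude $\epsilon$. The accepted component in which exactly the probes $j_1,\dots,j_m$ are flipped is $\epsilon^mQ\Pi_{j_m}\cdots\Pi_{j_1}\psi+O(\epsilon^{m+1})$. Hence Eq.~\eqref{eq:order} holds precisely when the trace amplitude is $O(\epsilon^k)$ for every environment. When the channel is blocked, the detected particle leaves no trace at all, since whatever enters the channel is absorbed.

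The device of Kwiat et al.\ takes a simple form in this notation. For orthonormal $v,v'$, a \emph{Zeno chain} from $v$ to $v'$ consists of $K$ rounds with
\begin{equation}
b_j=-\sin(j\theta)\,v+\cos(j\theta)\,v',\qquad\theta=\pi/2K.
\end{equation}
When blocked, it takes $v$ to $v'$ with probability $\cos^{2K}\theta\ge1-\pi^2/4K$. The protocol of Ref.~\cite{ASB} is one such chain, with Alice's detector on $v'$. Since $\langle v'|\Pi_j|v\rangle=-\frac12\sin(2j\theta)$, a weak coupling in the open channel sends an amplitude of first order in $\epsilon$ to her detector.

The protocol of Ref.~\cite{AV} has $M'$ outer cycles, each containing two chains of length $N'$. To leading order, a $0$ fails with probability $\pi^2/4M'$. For a $1$, each chain in cycle $m$ absorbs a fraction $\pi^2/4N'$ of the weight $\sin^2(m\pi/2M')$, which gives $\pi^2M'/4N'$ in total. Setting both failure probabilities to $\delta$ yields
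\begin{equation}
n\simeq2M'N'\simeq\frac{\pi^6}{32\,\delta^3}.
\label{eq:nested}
\end{equation}
Using $k$ chains per cycle would raise the order to $k$, but the cost would still grow as $\delta^{-3}$.

We can now state what will be proved. For positive numbers $s_1,\dots,s_{k-1}$, set $s_0=s_k=0$ and $d_\ell=(s_{\ell-1}^2+s_\ell^2)^{1/2}$, and define
\begin{equation}
c_k=\min_{s}\Big(\sum_{\ell=1}^kd_\ell\Big)^2\sum_{\ell=1}^{k-1}s_\ell^{-2}.
\label{eq:ck}
\end{equation}
The expression is scale invariant. Its sublevel sets on $\sum s_\ell^{-2}=1$ are compact, so the minimum exists.

\textbf{Result 1.} \emph{Fix $k\ge2$. Let $n_k(\delta)$ be the least number of rounds of a protocol of order $k$ with failure probability at most $\delta$, and let $n_k^{\rm sm}(\delta)$ be the least number for single-mode protocols. Then}
\begin{equation}
\lim_{\delta\to0}\delta^2n_k(\delta)=4(k-1)^2,\quad
\lim_{\delta\to0}\delta^2n_k^{\rm sm}(\delta)=c_k .
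\label{eq:main}
\end{equation}
\emph{Both limits are achieved by unambiguous protocols with one particle in at most $3k-1$ modes.}

In particular $c_2=4$, so one path suffices at order $2$. In that case we also have explicit bounds.

\textbf{Result 2.} \emph{Let $0<\delta\le1/4$, and let $M,K$ be positive integers with}
\begin{equation}
\frac{2/\delta+\ln M}{M}+\frac{\pi^2}{4K}\le\delta .
\label{eq:finite}
\end{equation}
\emph{There is an unambiguous single-mode protocol of order $2$ with $2M+K$ rounds and failure probability at most $\delta$. Every unambiguous protocol of order $2$ with failure probability at most $\delta$ has $n\ge4(1-\delta)^3/\delta^2$.}

\section{The Counterfactual Communication Protocol}
\label{sec:protocol}

This section constructs the protocol of Result 2. It uses two known ideas. A sequence of projections can drag a state along a chosen path \cite{Vardi}, and the first-order trace vanishes if the forward and backward evolving states never enter the channel in the same round \cite{AV}. The new element is the path. We tilt the mode of $D_0$ away from the input once, and drag the blocked state along a fine zigzag whose segments are alternately orthogonal to these two modes. The failure probability of a $0$ is then set by the tilt alone, however many rounds are used.

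Take orthonormal modes $e_0,e_1,f_0,f_1$ and $\alpha\in(0,\pi/2)$ with $\sin^2\alpha=\delta$. Put
\begin{equation}
h=1/M,\qquad\sigma=h\cot\alpha,\qquad x_m=1-mh .
\end{equation}
Let $r_0=0$, and for $m=1,\dots,M$ let $r_m$ be the larger root of
\begin{equation}
r_m(r_m-r_{m-1})=q_m,\qquad q_m=hx_m-\sigma^2 .
\label{eq:rec}
\end{equation}
We check below that the roots are real. We write $\Delta_m=r_m-r_{m-1}$.

\textbf{Step 1:} Alice prepares one particle in $\psi=e_0$.

\textbf{Step 2:} For $m=1,\dots,M$, she performs two rounds, with
\begin{equation}
b_{2m-1}\propto he_0-\sigma e_1-\Delta_mf_0,\qquad b_{2m}=e_1 .
\end{equation}

\textbf{Step 3:} She performs a Zeno chain of $K$ rounds from $f_0$ to $f_1$.

\textbf{Step 4:} She measures $Q_0=\proj{\phi}$ and $Q_1=\proj{f_1}$, where $\phi=\cos\alpha\,e_0+\sin\alpha\,e_1$.

\medskip
\textit{(a) The $0$-Bit Process:}

The state remains $e_0$. Thus $D_0$ clicks with probability $1-\delta$, and $D_1$ never clicks. The vectors $b_{2m-1}$ are orthogonal to $\phi$ and $f_1$, so $Q\Pi_j=0$ in these rounds. All other vectors are orthogonal to $e_0$, so $\Pi_j\psi=0$ in the remaining rounds. The protocol therefore has order $2$.

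\medskip
\textit{(b) The $1$-Bit Process:}

Equation~\eqref{eq:rec} is the condition \eqref{eq:step} for the first arrow in
\begin{align}
x_{m-1}e_0+r_{m-1}f_0&\to x_me_0+\sigma e_1+r_mf_0\nonumber\\
&\to x_me_0+r_mf_0 .
\end{align}
The second arrow is the absorption of $e_1$. Adding up the absorbed probabilities gives
\begin{equation}
1-x_m^2-r_m^2=m(h^2+2\sigma^2)+\sum_{i\le m}\Delta_i^2 ,
\label{eq:balance}
\end{equation}
where the first term on the right is at most $h(2/\delta-1)$.

The sequence $q_m$ decreases. As long as $q_m>0$, the root is real and $r_m>r_{m-1}$. Then $r_m^2-r_{m-1}^2\ge q_m$, and so $r_m^2\ge mq_m$. It follows that
\begin{equation}
\Delta_m^2=\frac{q_m^2}{r_m^2}\le\frac{q_m}{m}\le h\Big(\frac1m-\frac1M\Big).
\end{equation}
These terms sum to at most $h\ln M$.

For the cycles with $q_m\le0$, we show by induction that the root is real and $|\Delta_m|\le h$. Equation~\eqref{eq:finite} gives $h/\delta\le1/8$. In such a cycle, therefore, $x_{m-1}\le h+\sigma^2/h=h/\delta\le1/8$ and $|q_m|\le\sigma^2\le h/8$. By the induction hypothesis, the right side of Eq.~\eqref{eq:balance} at $m-1$ is at most $h(2/\delta+\ln M)\le1/4$. Hence $r_{m-1}^2>1/2$, and the discriminant $r_{m-1}^2+4q_m$ is positive. Then $r_m\ge r_{m-1}/2>1/3$ and $|\Delta_m|\le3|q_m|\le h$, as required.

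Since $x_M=0$, Step 2 ends in the state $r_Mf_0$, with
\begin{equation}
r_M^2\ge1-\frac{2/\delta+\ln M}{M}.
\end{equation}
Step 3 moves this state to $f_1$ and loses at most $\pi^2/4K$. By Eq.~\eqref{eq:finite}, $D_1$ clicks with probability at least $1-\delta$, and $D_0$ never clicks. This proves the first part of Result 2.

\section{Extension to Arbitrary Order}

Above, the amplitude pushed into $e_1$ was absorbed in the next round. To reach order $k$, we hand it along a row of $k-1$ modes first. This will prove the upper bounds in Result 1.

Fix positive $s_\ell$ with $\sum_{\ell=1}^{k-1}s_\ell^{-2}=1$, and positive integers $N_1,\dots,N_k$. Take orthonormal modes $e_0,\dots,e_{k-1}$ and $f_0,\dots,f_{k-1}$, and one further mode $g_\ell$ for each $\ell\ge2$ with $N_\ell\ge2$. All amplitudes are real. With $\sin^2\alpha=\delta$, set $\psi=e_0$, $Q_0=\proj\phi$ and $Q_1=\proj{f_{k-1}}$, where
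\begin{equation}
\phi=\cos\alpha\,e_0+\sin\alpha\sum_{\ell=1}^{k-1}\frac{e_\ell}{s_\ell}.
\end{equation}
Define
\begin{align}
u_1&=\tan\alpha\,e_0-s_1e_1,\nonumber\\
u_\ell&=s_{\ell-1}e_{\ell-1}-s_\ell e_\ell\qquad(1<\ell<k),\\
u_k&=s_{k-1}e_{k-1}.\nonumber
\end{align}
Only $u_1$ overlaps $\psi$, and only $u_k$ overlaps $\phi$. For $\ell\ge2$ we have $\|u_\ell\|=d_\ell$. Let $Y$ be the span of $e_1,\dots,e_{k-1}$ and the $g_\ell$. The vectors $u_2,\dots,u_k$ and the $g_\ell$ form a basis of $Y$.

The protocol has $M$ cycles. Each cycle consists of $k$ blocks, run in the order $1,3,5,\dots,2,4,\dots$, and block $\ell$ has $N_\ell$ rounds. After the last cycle come $k-1$ Zeno chains, $f_0\to f_1\to\dots\to f_{k-1}$, each of length $K=\lceil\delta^{-3/2}\rceil$.

\textbf{Block 1:} Let $\sigma=h\cot\alpha$, with $h>0$ to be chosen below. Write the blocked state as $\chi=xe_0+rf_0+y$, with $y\in Y$. Each round takes it to $\chi'=x'e_0+r'f_0+y'$, where
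\begin{equation}
x'=x-h/N_1,\qquad y'=y+\sigma s_1e_1/N_1,
\end{equation}
and $r'$ is the larger root of
\begin{equation}
r'(r'-r)=q,\qquad q=x'h/N_1+\ip{y'}{y-y'}.
\label{eq:rec2}
\end{equation}
This is condition \eqref{eq:step}. The vector $b\propto\chi-\chi'$, which Alice computes in advance, lies in the span of $u_1$ and $f_0$.

\textbf{Block $\ell\ge2$:} This block is the same in every cycle. If $N_\ell=1$, take $b\propto u_\ell$ and put $\Lambda_\ell=d_\ell^2$.

If $N=N_\ell\ge2$, fix a small angle $\gamma>0$. In the plane of $u_\ell$ and $g_\ell$, take points $\xi_0,\dots,\xi_N$, each obtained from its predecessor by a rotation through $\gamma$ and a contraction by $\cos\gamma$. Scale and rotate this spiral so that $\xi_0-\xi_N=u_\ell$. The rounds of the block use $b\propto\xi_{i-1}-\xi_i$ for $i=1,\dots,N$. These vectors span the plane. By Eq.~\eqref{eq:step}, the block takes $\xi_0$ to $\xi_N$ and reduces its squared norm by
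\begin{equation}
\Lambda_\ell=\frac{d_\ell^2\,(1-\cos^{2N}\gamma)}{1+\cos^{2N}\gamma-2\cos^N\!\gamma\,\cos N\gamma}
\;\xrightarrow[\gamma\to0]{}\;\frac{d_\ell^2}{N}.
\label{eq:spiral}
\end{equation}

Put $\Lambda=d_1^2/N_1+\sum_{\ell\ge2}\Lambda_\ell$. Fix any $\Lambda'>\Lambda$, and take $M=\lceil\Lambda'/\delta^2\rceil$. In what follows $\delta\to0$, and implied constants may depend on $k$, $s_\ell$, $N_\ell$, $\gamma$ and $\Lambda'$.

\medskip
\textit{(a) The $0$-Bit Process:}

As before, $D_0$ clicks with probability $1-\delta$ and $D_1$ never clicks. Give the label $\ell$ to the vectors $b$ of block $\ell$, and the label $i+1$ to those of the chain $f_{i-1}\to f_i$. Only vectors with label $1$ can overlap $\psi$. Only those with label $k$ can overlap $\phi$ or $f_{k-1}$. Vectors whose labels differ by more than one occupy disjoint sets of modes. A nonzero product
\begin{equation}
Q|b_{j_m}\rangle\ip{b_{j_m}}{b_{j_{m-1}}}\cdots\ip{b_{j_1}}{\psi}
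\label{eq:chain}
\end{equation}
must therefore contain every label from $1$ to $k$. It has $m\ge k$, so the protocol has order $k$.

\medskip
\textit{(b) The $1$-Bit Process:}

We first follow the component in $Y$, which does not depend on $r$. In finite dimension, a product of projections $1-\proj b$ has norm less than one on the span of the vectors $b$. Indeed, a vector that keeps its norm is fixed by each factor, and so is orthogonal to every $b$. Thus blocks $2,\dots,k$ together act on $Y$ as a linear map $A$ with $\|A\|<1$, and $A$ is independent of $\delta$.

Let $y_*$ be the unique solution of $y_*=A(y_*+s_1e_1)$. After $m$ cycles, the component in $Y$ is
\begin{equation}
y_m=\sigma(1-A^m)y_* .
\label{eq:ym}
\end{equation}
In particular, $\|y\|=O(\sigma)$ in every round.

On the periodic orbit through $y_*$, the vectors removed by blocks $2,\dots,k$ sum to $s_1e_1=u_2+\dots+u_k$. Block $\ell$ removes a combination of $u_\ell$ and $g_\ell$, so by linear independence it removes exactly $u_\ell$. If $N_\ell=1$, it absorbs $d_\ell^2=\Lambda_\ell$. If $N_\ell\ge2$, it acts on its plane as a map $T$ with $\|T\|<1$. The only solution of $(1-T)\xi=u_\ell$ is then $\xi_0$, so the block again absorbs $\Lambda_\ell$.

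The actual orbit \eqref{eq:ym} approaches $\sigma$ times the periodic one geometrically. Including block 1, the probability absorbed in all $M$ cycles is therefore
\begin{equation}
M\sigma^2\Lambda+O(\sigma^2)+\frac{Mh^2}{N_1}+\sum(r'-r)^2,
\label{eq:loss}
\end{equation}
where the sum runs over all rounds of block 1.

We now choose $h$. The number
\begin{equation}
\kappa=\sum_{\ell=1}^{k-1}s_\ell^{-1}\ip{e_\ell}{(1-A^M)y_*}
\end{equation}
is bounded and independent of $h$. After $M$ cycles, $\ip\phi\chi=\cos\alpha\,(1-Mh+\kappa h)$. We take $h=1/(M-\kappa)$, which makes this overlap zero. The final chains do not change it, so the protocol is unambiguous. With this choice,
\begin{equation}
h=\Theta(\delta^2),\quad\sigma^2=O(h\delta),\quad M\sigma^2=(1+o(1))\frac{\delta}{\Lambda'},
\end{equation}
and $x$ decreases from $1$ to $-\kappa h$.

It remains to control Eq.~\eqref{eq:rec2}, in which $q=x'h/N_1+O(h\delta)$. Let $\delta$ be small. While $x'\ge1/2$, we have $h/4N_1\le q\le2h/N_1$. The root is then real, and $r'^2-r^2\ge q$. After the $i$th such round, $r'^2\ge ih/4N_1$, whence $(r'-r)^2\le16h/(N_1i)$. These rounds contribute $O(h\ln M)$ to the sum in Eq.~\eqref{eq:loss}.

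Once $x'<1/2$, we have $|q|\le h$. Suppose that all earlier rounds of this second stage had real roots with $|r'-r|\le3h$. The probability absorbed so far is then $O(\delta)$, so $r^2=1-x^2-\|y\|^2-O(\delta)>1/2$. Hence the next root is real, $r'>1/3$ and $|r'-r|\le3h$. By induction, this stage contributes $O(h)$.

The total \eqref{eq:loss} is thus $(\Lambda/\Lambda'+o(1))\delta$. The weight left outside $f_0$ is $O(h^2+\sigma^2)$, and the final chains lose $O(\delta^{3/2})$. For small $\delta$, therefore, $D_1$ clicks with probability at least $1-\delta$.

\medskip
\textit{(c) The Number of Rounds:}

The final chains use $o(\delta^{-2})$ rounds. As described, the protocol is single-mode, and $\delta^2n\to\Lambda'\sum N_\ell$. Choose the $s_\ell$ to attain Eq.~\eqref{eq:ck}, and put $N_\ell=\lceil Ld_\ell\rceil$. By Eq.~\eqref{eq:spiral}, taking $\gamma$ small and $\Lambda'$ close to $\Lambda$ brings the limit arbitrarily close to $(\sum N_\ell)(\sum d_\ell^2/N_\ell)$. As $L\to\infty$, this tends to $(\sum d_\ell)^2=c_k$. Hence $\limsup\delta^2n_k^{\rm sm}\le c_k$.

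If parallel paths are allowed, take $N_\ell=1$ and $s_\ell=\sqrt{k-1}$. Then $\Lambda=\sum d_\ell^2=2(k-1)^2$. Blocks of equal parity occupy disjoint modes and can share a round, so a cycle takes two rounds. The blocked evolution is unchanged. The order is still $k$, since the left side of Eq.~\eqref{eq:order} is a sum of terms \eqref{eq:chain}. Hence $\limsup\delta^2n_k\le4(k-1)^2$.

\section{Demonstration of Optimality}

Consider any protocol of order $k$ that satisfies Eq.~\eqref{eq:fail}. As in Refs.~\cite{MMP,Griffiths}, we follow the overlap between the open and blocked evolutions. Our task is to show how much the condition \eqref{eq:order} slows its decay.

Let $w_j=\Pi_j\chi_{j-1}=\chi_{j-1}-\chi_j$. Then $\sum_j\|w_j\|^2=1-\|\chi_n\|^2\le\delta$. Consequently, for any vector $a$,
\begin{equation}
\sum_j\|w_j\|\le\sqrt{n\delta},\qquad|\ip a{w_j}|\le\|\Pi_ja\|\,\|w_j\| .
\label{eq:w}
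\end{equation}

\textit{(a) Order Two:}

Suppose that the protocol is unambiguous. Put $\lambda=\|Q_0\psi\|\ge\sqrt{1-\delta}$ and $\phi=Q_0\psi/\lambda$. By Eq.~\eqref{eq:order}, $\Pi_j\phi$ and $\Pi_j\psi$ are orthogonal. Therefore
\begin{equation}
\|\Pi_j(\psi+\phi)\|^2=\|\Pi_j(\psi-\phi)\|^2\le2(1-\lambda)\le\frac\delta{1-\delta}.
\end{equation}
Unambiguity gives $\ip\phi{\chi_n}=0$ and
\begin{equation}
|\ip\psi{\chi_n}|\le\|(1-Q)\psi\|\,\|(1-Q)\chi_n\|\le\delta .
\end{equation}
Since $\psi-\chi_n=\sum_jw_j$, Eq.~\eqref{eq:w} yields
\begin{equation}
2(1-\delta)\le|\ip{\psi+\phi}{\psi-\chi_n}|\le\delta\sqrt{\frac{n}{1-\delta}} .
\end{equation}
This completes the proof of Result 2.

\medskip
\textit{(b) Arbitrary Order:}

We no longer assume unambiguity. The pair $\psi,\phi$ will be replaced by $k$ nearby vectors whose channel components are mutually orthogonal. Let $C=4(k-1)^2$ in general, and let $C=c_k$ for a single-mode protocol.

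\textbf{Step 1: The $k$ vectors.} For $0\le\ell\le k-1$, let $W_\ell(j)$ be the span of all $\Pi_{j_m}\cdots\Pi_{j_1}\psi$ with $1\le m\le\ell$ and $j_1<\dots<j_m\le j$. Thus $W_0(j)=\{0\}$, and the spaces grow with both $\ell$ and $j$. Let $p_\ell(j)$ be the orthogonal projection of $\psi$ onto $W_\ell(j)$. By Eq.~\eqref{eq:order}, these spaces lie in the kernel of $Q_0$, so $\|p_\ell(j)\|^2\le\delta$. Define
\begin{align}
a_\ell(j)&=\psi-p_{\ell-1}(j)&&(1\le\ell\le k),\nonumber\\
t_\ell(j)&=a_\ell(j)-a_{\ell+1}(j)&&(1\le\ell<k).
\end{align}
Because the spaces are nested, the vectors $t_\ell(j)=p_\ell(j)-p_{\ell-1}(j)$ are mutually orthogonal, and $\sum_\ell\|t_\ell(j)\|^2\le\delta$.

The vectors $\Pi_ja_1(j),\dots,\Pi_ja_k(j)$ are also mutually orthogonal. To see this, let $\ell<m$. Since $\Pi_j^2=\Pi_j$, we have $\Pi_ja_\ell(j)\in W_\ell(j)$, whereas $a_m(j)$ is orthogonal to $W_{m-1}(j)\supseteq W_\ell(j)$. Hence
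\begin{equation}
\ip{\Pi_ja_m(j)}{\Pi_ja_\ell(j)}=\ip{a_m(j)}{\Pi_ja_\ell(j)}=0 .
\label{eq:orth}
\end{equation}

\textbf{Step 2: Time windows.} Fix $0<\eta\le1$. The quantity $S(j)=\sum_{\ell=1}^{k-1}\|p_\ell(j)\|^2$ is nondecreasing and lies in $[0,(k-1)\delta]$. Group the rounds by the integer part of $S(j)/(\eta^2\delta)$. This gives at most $k/\eta^2$ windows of consecutive rounds. For $i\le j$ in one window,
\begin{equation}
\|p_\ell(j)-p_\ell(i)\|^2=\|p_\ell(j)\|^2-\|p_\ell(i)\|^2\le\eta^2\delta .
\label{eq:window}
\end{equation}

\textbf{Step 3: A vector that avoids the channel.} Fix a window with first round $i$. We claim that there are weights $\mu_\ell\ge0$, summing to one, such that $a(j)=\sum_{\ell=1}^k\mu_\ell a_\ell(j)$ satisfies
\begin{equation}
\|\Pi_ja(j)\|\le(1+2\eta\sqrt k)\sqrt{\delta/C}
\label{eq:claim}
\end{equation}
for every $j$ in the window.

In the general case, take
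\begin{equation}
a(j)=\frac1{2(k-1)}\sum_{\ell=1}^{k-1}\big[a_\ell(j)+a_{\ell+1}(j)\big].
\end{equation}
By Eq.~\eqref{eq:orth}, replacing each $a_\ell(j)$ by $(-1)^\ell a_\ell(j)$ leaves $\|\Pi_ja(j)\|$ unchanged. Therefore
\begin{equation}
\|\Pi_ja(j)\|\le\frac{\|\sum_\ell(-1)^\ell t_\ell(j)\|}{2(k-1)}\le\frac{\sqrt\delta}{2(k-1)} .
\end{equation}

In the single-mode case, define $s_\ell$ for $1\le\ell<k$ by $1/s_\ell=\|t_\ell(i)\|+2\eta\sqrt\delta$. Equation~\eqref{eq:window} gives $\|t_\ell(j)\|\le1/s_\ell$ throughout the window, and the triangle inequality gives
\begin{equation}
\Big(\sum_\ell s_\ell^{-2}\Big)^{1/2}\le(1+2\eta\sqrt k)\sqrt\delta .
\end{equation}
Form the $d_\ell$ as in Eq.~\eqref{eq:ck}, and take $\mu_\ell=d_\ell/\sum_md_m$.

Since $\Pi_j$ has rank one, Eq.~\eqref{eq:orth} allows at most one nonzero overlap $\beta=\ip{b_j}{a_m(j)}$. If there is none, the claim is trivial. Otherwise $\ip{b_j}{t_m(j)}=\beta$ if $m<k$, and $\ip{b_j}{t_{m-1}(j)}=-\beta$ if $m>1$. Bessel's inequality for the unit vector $b_j$ gives $|\beta|^2(s_{m-1}^2+s_m^2)\le1$. Thus
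\begin{equation}
\|\Pi_ja(j)\|=\mu_m|\beta|\le\frac1{\sum_\ell d_\ell}\le\Big(\frac1{c_k}\sum_\ell s_\ell^{-2}\Big)^{1/2},
\end{equation}
which proves Eq.~\eqref{eq:claim}.

\textbf{Step 4: Summation.} The vector $a=a(i)$ is fixed during the window, and $\|a-\psi\|\le\sqrt\delta$. By Eqs.~\eqref{eq:window} and \eqref{eq:claim},
\begin{equation}
\|\Pi_ja\|\le B\sqrt\delta,\qquad B=\frac{1+2\eta\sqrt k}{\sqrt C}+\eta .
\end{equation}
The sum of the $w_j$ over the window is a difference of two blocked states, so its norm is at most $2$. With sums restricted to the window, we obtain
\begin{equation}
\Big|\sum_j\ip\psi{w_j}\Big|\le2\sqrt\delta+B\sqrt\delta\sum_j\|w_j\| .
\end{equation}
Over all rounds, $\sum_j\ip\psi{w_j}=1-\ip\psi{\chi_n}$. Moreover, $|\ip\psi{\chi_n}|\le\|Q_0\chi_n\|+\|(1-Q_0)\psi\|\le2\sqrt\delta$. Adding the windows and using Eq.~\eqref{eq:w} gives
\begin{equation}
1-2\sqrt\delta\le\frac{2k\sqrt\delta}{\eta^2}+B\,\delta\sqrt n .
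\end{equation}
The choice $\eta=\delta^{1/6}$ yields $\delta^2n\ge C-O(\delta^{1/6})$ for fixed $k$. This completes the proof of Result 1.

\medskip
\textit{(c) The Single-Mode Constant:}

Since $d_\ell\ge(s_{\ell-1}+s_\ell)/\sqrt2$, we have $\sum d_\ell\ge\sqrt2\sum s_\ell$. H\"older's inequality gives $(\sum s_\ell)^2\sum s_\ell^{-2}\ge(k-1)^3$. In the other direction, take equal $s_\ell$ and use $(\sum d_\ell)^2\le k\sum d_\ell^2$. Together these show that
\begin{equation}
2(k-1)^3\le c_k\le2k(k-1)^2 .
\end{equation}
For $k=3$, we have $\sum d_\ell\ge(1+1/\sqrt2)(s_1+s_2)$. This bound and H\"older's are both attained at $s_1=s_2$, so $c_3=12+8\sqrt2$. Parallel paths thus give no asymptotic gain at order $2$, and save a factor of about $k/2$ at high order.

\section{Errors and Residual Traces}

Table~\ref{tab} evaluates Result 2 at three failure probabilities. The saving over the nested protocol is already close to a factor of one hundred at $\delta=0.05$.

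\begin{table}[h]
\caption{Numbers of rounds at order $2$. The nested values are the leading-order estimate \eqref{eq:nested}. The other columns follow from Result 2.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\delta$&Nested&$(M,K)$&$2M+K$&Lower bound\\ \hline
$0.10$&$3.0\times10^4$&$(315,136)$&$766$&$292$\\
$0.05$&$2.4\times10^5$&$(1100,340)$&$2540$&$1372$\\
$0.01$&$3.0\times10^7$&$(22600,3500)$&$48700$&$38812$
\end{tabular}
\end{ruledtabular}
\end{table}

Disturbances in the channel cannot affect Alice's detections in the $1$-bit process. In the $0$-bit process, consider the event that Alice obtains a click and either the bit is wrong or the environment is found orthogonal to $\omega$. By Eq.~\eqref{eq:trace}, it has probability at most $\binom nk^2\epsilon^{2k}$. The corresponding probability in Ref.~\cite{ASB} is of order $\epsilon^2$. The derivation of Eq.~\eqref{eq:trace} needs only $\|1+E_j\|\le1$, so it also covers weak loss in the channel. By Eq.~\eqref{eq:chain}, parallel paths may have different couplings, provided that these do not scatter the particle from one path to another.

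Order $k$ also has a meaning at strong coupling. If an inspector monitors the channel in any $k-1$ rounds, Eqs.~\eqref{eq:U} and \eqref{eq:order} give $QU(\psi\otimes\omega)=Q\psi\otimes\omega$ exactly. The inspector never finds the particle in a run that Alice accepts, and does not alter her click probabilities.

These statements have limits. We have assumed that Alice's own optics are ideal. The prefactor in Eq.~\eqref{eq:trace} grows with $n$, so a higher order need not give a smaller trace at a fixed $\epsilon$. The trace cannot be removed to all orders at once: if $k>n$, expanding $\chi_n$ gives $Q\chi_n=Q\psi$, which forces $\delta\ge1/2$, in agreement with Mitchison and Jozsa \cite{MJ}. Finally, as in Ref.~\cite{AV}, the failed runs can carry a first-order trace. We therefore make no claim under criteria that count those runs \cite{ASB19} or the total intensity in the channel \cite{Griffiths}.

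\section{Concluding Remarks}

We have determined the asymptotic cost of counterfactual communication without a weak trace. The protocol of Arvidsson-Shukur and Barnes uses about $\pi^2/4\delta$ rounds, but hands the particle to Bob for one bit value. Returning it to Alice for both values, without a first-order trace, takes $(4+o(1))/\delta^2$ rounds, where the nested protocol takes about $30/\delta^3$. Removing every trace below order $k$ multiplies the optimal cost by $(k-1)^2$, or by $c_k/4$ if the channel has a single mode. The protocol of Sec.~\ref{sec:protocol} needs only four modes and one path to Bob, which makes a recirculating programmable interferometer a natural setting in which to test it.

\end{document}
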